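\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\An}{\widehat{\mathcal{A}}_n}

\begin{document}

\title{A short proof of the sharp minimax bounds for testing\\ large Toeplitz covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ independent centered Gaussian vectors in $\mathbb{R}^p$, one wishes to decide whether their Toeplitz covariance matrix is the identity. Butucea and Zgheib found the separation rate and the exact asymptotic minimax errors when the correlations lie in a Sobolev ellipsoid of smoothness $\alpha$.

We give a short, self-contained proof of their theorem. A coupling shows that the alternative only shifts their U-statistic, and Lindeberg's replacement method gives its law under the null. These two facts yield the upper bounds. Together with one second moment estimate they also yield the sharp lower bounds. No expansion of the mixture log-likelihood is needed, and no limit theorem for martingales or U-statistics.

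The proof extends the sharp lower bounds from $\alpha>1$ and $n\to\infty$ to all $\alpha>1/4$ and all $n\ge2$. It also covers exponentially decreasing correlations.
\end{abstract}

\noindent{\bf Key Words:} Toeplitz covariance, minimax testing, sharp asymptotics, U-statistic, coupling, second moment method.

\noindent{\bf MSC 2020:} 62G10, 62G20, 62H15, 62M15

\section{Introduction}

High-dimensional data often come as independent recordings of a long series. Once a model has been fitted to them, a basic check is that the residuals are white noise. The minimax theory of testing says how weak a correlation can be and still be detected by such a check.

Let $X_1,\dots,X_n$, $n\ge2$, be independent $\mathcal{N}_p(0,\Sigma)$ vectors, where $\Sigma=[\sigma_{|r-s|}]_{1\le r,s\le p}$ is positive definite and $\sigma_0=1$. Write $|\sigma|^2=\sum_{j\ge1}\sigma_j^2$, and let $\mathcal{T}(\alpha,L)$ be the class of such matrices with $\sum_{j\ge1}j^{2\alpha}\sigma_j^2\le L$. The problem is to test
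\[
H_0:\ \Sigma=I\qquad\text{against}\qquad H_1:\ \Sigma\in G(\psi)=\{\Sigma\in\mathcal{T}(\alpha,L):\ |\sigma|\ge\psi\}.
\]
We also treat the class $\mathcal{E}(A,L)$, in which the constraint is $\sum_{j\ge1}e^{2Aj}\sigma_j^2\le L$.

Sharp asymptotics for testing over ellipsoids were developed in the Gaussian white noise model by Ermakov and Ingster; see \cite{IS}. Ermakov \cite{Erm} treated a single stationary series, that is $n=1$. Without the Toeplitz constraint, Cai and Ma \cite{CM} found the rate for alternatives separated in Frobenius norm, and Butucea and Zgheib \cite{BZ2} obtained sharp bounds over ellipsoids. The problem above was solved by Butucea and Zgheib in \cite{BZ}. They later obtained rates for adaptive tests and for incomplete data \cite{BZ3}.

The proof in \cite{BZ} is the only one we know of the sharp bounds with repeated observations. It rests on four long computations. The variance of a weighted U-statistic is bounded by splitting multiple sums of correlations. Normality under the alternative is deduced from Hall's theorem \cite{Hall}, through a case analysis of eightfold sums. Normality under the null for fixed $n$ has a separate martingale proof. Finally, the log-likelihood ratio of a mixture of alternatives is expanded term by term, which calls for covariances of fourth powers of quadratic forms. The present paper removes all four computations.

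\subsection{Minimax formalism and notation}

For a test $\chi$ with values in $\{0,1\}$, put $\eta(\chi)=\E_I\chi$ and $\beta(\chi)=\sup_{\Sigma\in G(\psi)}\E_\Sigma(1-\chi)$. The minimax type II error at a fixed level $\omega\in(0,1)$ and the minimax total error are
\[
\beta_\omega=\inf_{\chi:\,\eta(\chi)\le\omega}\beta(\chi),\qquad
\gamma=\inf_\chi\{\eta(\chi)+\beta(\chi)\}.
\]
Limits are taken as $p\to\infty$. Both $n$ and $\psi$ may depend on $p$, and $n$ may stay bounded. We write $\Phi$ for the standard normal distribution function, $z_{1-\omega}=\Phi^{-1}(1-\omega)$, and $\Rightarrow$ for convergence in law. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The letter $C$ denotes constants that depend at most on the ellipsoid.

\subsection{Overview of the results and of the method}

Theorems \ref{th:rate} and \ref{th:sharp} below are Theorems 1 and 2 of \cite{BZ}, with weaker hypotheses for the lower bounds. The statistic, its weights and the prior with random signs on the diagonals are taken from that paper, but none of its results is used. The proof has three parts, each of which adapts a known idea.

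\begin{enumerate}
\item \emph{The alternative is a shift.} We write $X_k=\Sigma^{1/2}\xi_k$ and compare the statistic with its value at the standard Gaussian sample $(\xi_k)$. Hounyo, Kao and Kim \cite{HKK} use this coupling for a sum of squared sample correlations, with covariance matrices of bounded norm. Here $\|\Sigma\|$ may be unbounded. One Frobenius norm inequality shows that the error is nevertheless small compared with the signal, on the whole alternative.

\item \emph{The null law is Gaussian.} The statistic is affine in the vector of empirical autocovariances of each observation. These vectors can therefore be replaced by Gaussian ones, one at a time, as in Lindeberg \cite{Lin} and Rotar' \cite{Rot}. The argument is the same for bounded and for unbounded $n$.

\item \emph{The upper bound gives the lower bound.} Suppose that a statistic is asymptotically $\mathcal{N}(0,1)$ under the null and $\mathcal{N}(u,1)$ under a mixture, and that the likelihood ratio has second moment at most $e^{u^2}+o(1)$. Then no test does better than this statistic. This is Janson's second moment method \cite{Jan}, in the Gaussian form of Banerjee \cite{Ban} and Banerjee and Ma \cite{BM}. Lin and Lu \cite{LL} apply it to random graphs with a single statistic and a conditioned prior, as we do. The second moment comes from a standard determinant identity; see for instance \cite{CW}. We prove both the principle and the identity.
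\end{enumerate}

Two statements in the arXiv version of \cite{BZ} need a correction. For bounded $n$, the errors of the test involve $\sqrt{n(n-1)}$ in place of $n$. For the class $\mathcal{E}(A,L)$, the test needs slightly more lags. We show that both changes are necessary. Neither affects the sharp minimax errors stated there for $n\to\infty$.

Sections \ref{sec:poly} and \ref{sec:exp} state the results for the two classes. Section \ref{sec:proofs} proves Theorems \ref{th:rate} and \ref{th:sharp}, and Section \ref{sec:supp} contains the remaining proofs.

\section{The test and the results for polynomially decreasing covariances}\label{sec:poly}

\subsection{Test statistic}

Let $h(x)=(1-x^{2\alpha})_+$. The parameters of \cite{BZ} are
\begin{equation}\label{par}
\begin{aligned}
T&=\big\lfloor (L(4\alpha+1))^{1/(2\alpha)}\psi^{-1/\alpha}\big\rfloor,&
\lambda&=\frac{(2\alpha+1)\,\psi^{2+1/\alpha}}{2\alpha\,(L(4\alpha+1))^{1/(2\alpha)}},\\
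b^2=b^2(\psi)&=\frac{(2\alpha+1)\,\psi^{4+1/\alpha}}{L^{1/(2\alpha)}(4\alpha+1)^{1+1/(2\alpha)}},\qquad&
w_j&=\frac{\lambda}{2b}\,h(j/T).
\end{aligned}
\end{equation}
Put $m=p-T$ and $N=\sqrt{n(n-1)}$. The statistic and its normalized version are
\[
\An=\frac1{N^2m^2}\sum_{k\ne l}\ \sum_{j=1}^Tw_j\sum_{r,s=T+1}^pX_{k,r}X_{k,r-j}X_{l,s}X_{l,s-j},
\qquad S=Nm\,\An .
\]
The mean of $S$ is
\[
M_\Sigma=Nm\sum_{j=1}^Tw_j\sigma_j^2 .
\]
As in \cite{BZ}, we assume throughout that
\begin{equation}\label{ass}
\psi\to0\qquad\text{and}\qquad T/p\to0 .
\end{equation}
For the parameters \eqref{par}, the second condition means $p\psi^{1/\alpha}\to\infty$. The ellipsoid enters the proofs only through the following deterministic facts.

\begin{lemma}\label{lem:w}
As $\psi\to0$:
\begin{itemize}
\item[(a)] $\sum_jw_j^2\to1/2$, $\ \bar w:=\max_jw_j\to0$, and $b\asymp\psi^2/\sqrt T$;
\item[(b)] $\sum_jw_j\sigma_j^2\ge(1-o(1))\,b\,|\sigma|^2/\psi^2$, uniformly over sequences $\sigma$ in the ellipsoid with $|\sigma|\ge\psi$;
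\item[(c)] for small $\psi$ the ellipsoid contains a sequence $\tau$, supported on $\{1,\dots,T\}$, such that $|\tau|=\psi$, $\sum_j\tau_j^4\sim2b^2$ and $\sum_jw_j\tau_j^2\sim b$.
\end{itemize}
\end{lemma}

Realize the sample as $X_k=\Sigma^{1/2}\xi_k$, where $\xi_1,\dots,\xi_n$ are independent $\mathcal{N}_p(0,I)$ vectors and the square root is symmetric. Let $S^0$ be the statistic $S$ computed from $\xi_1,\dots,\xi_n$.

\begin{proposition}\label{prop:shift}
Under \eqref{ass}, uniformly over $\Sigma\in G(\psi)$,
\[
\E\,(S-M_\Sigma-S^0)^2\le o(1)\,(M_\Sigma+M_\Sigma^2).
\]
\end{proposition}

\begin{proposition}\label{prop:null}
Under \eqref{ass}, $S^0\Rightarrow\mathcal{N}(0,1)$.
\end{proposition}

Consequently, along every sequence of matrices $\Sigma\in G(\psi)$,
\begin{equation}\label{dich}
\begin{aligned}
&S-M_\Sigma\Rightarrow\mathcal{N}(0,1)&&\text{if }M_\Sigma=O(1),\\
&S/M_\Sigma\to1\ \text{in probability}&&\text{if }M_\Sigma\to\infty .
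\end{aligned}
\end{equation}

\subsection{Separation rate and sharp optimality}

Let $\chi_t=\mathbf{1}(\An>t)$.

\begin{theorem}\label{th:rate}
Let $\alpha>1/4$ and $L>0$, and assume \eqref{ass}.

{\bf Lower bound.} If $npb\to0$, then $\gamma\to1$.

{\bf Upper bound.} If $npt\to\infty$, then $\eta(\chi_t)\to0$. If $npb\to\infty$ and $0<c<1$ is fixed, then $\beta(\chi_t)\to0$ uniformly over $t\le cb$.
\end{theorem}

The separation rate is thus the solution of $npb(\psi)=1$, which has order $(np)^{-2\alpha/(4\alpha+1)}$.

\begin{theorem}\label{th:sharp}
Let $\alpha>1/4$ and $L>0$, and assume \eqref{ass} and $npb\asymp1$.

{\bf Lower bound.} We have
\[
\beta_\omega\ge\Phi(z_{1-\omega}-npb)+o(1),\qquad \gamma\ge2\Phi(-npb/2)+o(1).
\]

{\bf Upper bound.} Uniformly over $t\in\mathbb{R}$,
\[
\eta(\chi_t)=1-\Phi(Npt)+o(1),\qquad \beta(\chi_t)=\Phi\big(Np(t-b)\big)+o(1).
\]
\end{theorem}

If $n\to\infty$, then $\sup_x|\Phi(Nx)-\Phi(nx)|\to0$, so $N$ may be replaced by $n$, as in \cite{BZ}. The thresholds $t=z_{1-\omega}/(np)$ and $t=b/2$ then attain the two lower bounds asymptotically. For bounded $n$ the replacement is not valid, since the last two formulas are equalities.

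The range $\alpha>1/4$ is the largest in which the other hypotheses of Theorem \ref{th:sharp} can hold. Indeed, they give $\psi^{2-1/(2\alpha)}\asymp Tb\asymp T/(np)\to0$.

\section{Exponentially decreasing covariances}\label{sec:exp}

Now define $G(\psi)$ with $\mathcal{E}(A,L)$ in place of $\mathcal{T}(\alpha,L)$. Let $T_0=\lfloor A^{-1}\ln(1/\psi)\rfloor$, and replace \eqref{par} by
\begin{equation}\label{parE}
T=T_0+\lfloor\sqrt{T_0}\rfloor,\qquad
\lambda=\frac{A\psi^2}{\ln(1/\psi)},\qquad
b^2=\frac{A\psi^4}{2\ln(1/\psi)},\qquad
w_j=\frac{\lambda}{2b}\big(1-e^{2A(j-T)}\big)_+ .
\end{equation}

\begin{theorem}\label{th:exp}
Let $A,L>0$, $\psi\to0$ and $p/\ln(1/\psi)\to\infty$. With the parameters \eqref{parE}, the bounds of Theorem \ref{th:rate} hold for $\mathcal{E}(A,L)$. If $npb\asymp1$, so do those of Theorem \ref{th:sharp}.
\end{theorem}

The choice in \cite{BZ} is $T=T_0$. Section \ref{sec:suppE} explains why it is too small.

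\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{th:rate} and \ref{th:sharp}]
\textbf{Lower bounds.} By passing to subsequences we may assume that $npb\to u\in[0,\infty)$. Theorem \ref{th:rate} is the case $u=0$.

\smallskip
\emph{Step 1: the prior.} Let $J_j$ be the $p\times p$ matrix with entries $\mathbf{1}(|r-s|=j)$, so that $\|J_j\|\le2$. Take $\tau$ from Lemma \ref{lem:w}(c) and independent uniform signs $\eps_1,\dots,\eps_T$, and put $\Delta_\eps=\sum_j\eps_j\tau_jJ_j$. By Lemma \ref{lem:w}(a),
\[
\kappa:=np\psi^4\asymp(npb)^2\,\frac{T}{np}\to0 .
\]
Only terms whose four indices form two equal pairs contribute to $\E\tr\Delta_\eps^4$. A product of four matrices $J_j$ has trace at most $16p$ in modulus. Hence $n\,\E\tr\Delta_\eps^4\le48\kappa$, and by Markov's inequality the set
\[
\mathcal{U}=\{\eps:\ n\tr\Delta_\eps^4\le\sqrt\kappa\}
\]
has probability tending to $1$. On $\mathcal{U}$ we have $\|\Delta_\eps\|\le\kappa^{1/8}\to0$, so $I+\Delta_\eps$ is positive definite and lies in $G(\psi)$.\footnote{It is also the covariance matrix of a stretch of a stationary series indexed by $\mathbb{Z}$. The doubly infinite Toeplitz matrix with the diagonals of $\Delta_\eps$ is block tridiagonal, with $T\times T$ blocks that are submatrices of $\Delta_\eps$. Its norm is therefore at most $3\|\Delta_\eps\|<1$.} Let $P_\pi$ be the average over $\eps\in\mathcal{U}$ of the law of the sample under $I+\Delta_\eps$, and let $\Lambda=dP_\pi/dP_I$.

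\smallskip
\emph{Step 2: the second moment.} Let $\Delta=\Delta_\eps$ and $\Delta'=\Delta_{\eps'}$ with $\eps,\eps'\in\mathcal{U}$. The matrix $Q=(I+\Delta)^{-1}+(I+\Delta')^{-1}-I$ is positive definite, and $(I+\Delta)Q(I+\Delta')=I-\Delta\Delta'$. If $f_\Sigma$ denotes the density of the sample, Gaussian integration gives
\[
\int\frac{f_{I+\Delta}\,f_{I+\Delta'}}{f_I}
=\big\{\det(I+\Delta)\det Q\,\det(I+\Delta')\big\}^{-n/2}
=\det(I-\Delta\Delta')^{-n/2}.
\]
By Cauchy--Schwarz, $\|\Delta\Delta'\|_F^2=\tr(\Delta^2\Delta'^2)\le\sqrt\kappa/n$, which is eventually below $1/4$. Since $|\tr B^k|\le\|B\|_F^k$ for every square matrix $B$ and every $k\ge2$,
\[
-\frac n2\ln\det(I-\Delta\Delta')
=\frac n2\sum_{k\ge1}\frac{\tr\{(\Delta\Delta')^k\}}k
\le\frac n2\tr(\Delta\Delta')+\sqrt\kappa
=n\sum_j(p-j)\tau_j^2\eps_j\eps_j'+\sqrt\kappa .
\]
Exponentiate, average over $\mathcal{U}\times\mathcal{U}$, and extend the sum to all pairs of sign vectors. As $\cosh x\le e^{x^2/2}$, we obtain
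\begin{equation}\label{second}
\E_I\Lambda^2\le\frac{e^{\sqrt\kappa}}{\mathbb{P}(\mathcal{U})^2}\prod_j\cosh(np\tau_j^2)
\le(1+o(1))\exp\Big(\frac{n^2p^2}2\sum_j\tau_j^4\Big)=e^{u^2}+o(1).
\end{equation}

\smallskip
\emph{Step 3: a statistic with shift $u$.} There is a statistic $\widetilde S$ such that
\begin{equation}\label{witness}
\widetilde S\Rightarrow\mathcal{N}(0,1)\ \text{ under }P_I,\qquad
\widetilde S\Rightarrow\mathcal{N}(u,1)\ \text{ under }P_\pi .
\end{equation}
If $n\to\infty$, take $\widetilde S=S$. All matrices of the prior give the same mean $Nm\sum_jw_j\tau_j^2$, which tends to $u$. The convergence in \eqref{dich} holds along every sequence of them, so it is uniform over $\mathcal{U}$ and passes to the mixture.

For arbitrary $n$, let $q=\lfloor\sqrt{pT}\rfloor$ and $K=\lfloor p/(q+T)\rfloor$. Cut from each $X_k$ a total of $K$ blocks of $q$ consecutive coordinates, leaving gaps of $T$ coordinates. Under $I$ and under $I+\Delta_\eps$ all correlations beyond lag $T$ vanish. So the blocks form an independent sample of size $nK$ in dimension $q$, with the same correlations. We have $K\to\infty$, $T/q\to0$ and $Kq\sim p$. The previous case therefore applies to this sample and gives \eqref{witness}.

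\smallskip
\emph{Step 4: conclusion.} Let $Z$ be standard normal and $\ell(x)=e^{ux-u^2/2}$. Then $\E\ell(Z)^2=e^{u^2}$, and $\E f(Z+u)=\E\,\ell(Z)f(Z)$ for bounded measurable $f$. For $H>0$ the function $\ell_H=\min(\ell,H)$ is bounded and continuous. By \eqref{second} and \eqref{witness},
\begin{equation}\label{proj}
\E_I\big(\Lambda-\ell_H(\widetilde S)\big)^2
=\E_I\Lambda^2-2\,\E_\pi\ell_H(\widetilde S)+\E_I\ell_H(\widetilde S)^2
\le\E\big(\ell(Z)-\ell_H(Z)\big)^2+o(1).
\end{equation}
The last expectation tends to $0$ as $H\to\infty$. Fix $x\in\mathbb{R}$, put $c=\ell(x)$, and let $H\ge c$. Every test $\chi$ satisfies
\begin{align*}
c\,\eta(\chi)+\beta(\chi)&\ge\E_I\{c\chi+\Lambda(1-\chi)\}\ge\E_I\min(c,\Lambda)\\
&\ge\E_I\min\big(c,\ell(\widetilde S)\big)-\E_I\big|\Lambda-\ell_H(\widetilde S)\big| .
\end{align*}
Let $p\to\infty$ and then $H\to\infty$. By \eqref{witness} and \eqref{proj},
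\[
\liminf_{p\to\infty}\ \inf_\chi\{c\,\eta(\chi)+\beta(\chi)\}\ge\E\min(c,\ell(Z))=c\,(1-\Phi(x))+\Phi(x-u).
\]
The choice $x=z_{1-\omega}$ gives $\liminf\beta_\omega\ge\Phi(z_{1-\omega}-u)$. The choice $x=u/2$, for which $c=1$, gives $\liminf\gamma\ge2\Phi(-u/2)$.

\medskip
\textbf{Upper bounds.} The test rejects when $S>Nmt$. Since $m\sim p$ and $N\asymp n$, both claims on $\eta(\chi_t)$ follow from Proposition \ref{prop:null}. They are uniform in $t$ because $\Phi$ is continuous.

For the type II error it suffices to consider arbitrary sequences of thresholds $t$ and of matrices $\Sigma\in G(\psi)$. Lemma \ref{lem:w}(b) gives $M_\Sigma\ge(1-o(1))Npb$.

If $npb\to\infty$ and $t\le cb$, then $M_\Sigma\to\infty$ and $Nmt\le(c+o(1))M_\Sigma$. Hence $P_\Sigma(S\le Nmt)\to0$ by \eqref{dich}.

If $npb\asymp1$, pass to a subsequence along which $Npb\to v$, $Npt\to x\in[-\infty,\infty]$ and $M_\Sigma\to M\in[v,\infty]$. By \eqref{dich}, $P_\Sigma(S\le Nmt)$ tends to $\Phi(x-M)$ if $M<\infty$, and to $0$ if $M=\infty$ and $x<\infty$. Its upper limit is thus at most $\Phi(x-v)$, a bound which is trivial when $x=\infty$. The matrices of Step 1 have $M=v$, so they attain it.
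\end{proof}

\section{Supplementary material}\label{sec:supp}

\subsection{Remaining proofs for Section \ref{sec:poly}}

\begin{proof}[Proof of Lemma \ref{lem:w}]
Let $h_0=2\alpha/(2\alpha+1)$ and $\rho=1/(4\alpha+1)$. The functions $h$, $x^{2\alpha}h$ and $h^2$ have integrals $h_0$, $\rho h_0$ and $(1-\rho)h_0$ over $[0,1]$. Each has bounded variation, so it satisfies $\sum_{j\ge1}f(j/R)=R\int_0^1f+O(1)$ for real $R\to\infty$. From \eqref{par},
\[
\rho\psi^2T^{2\alpha}\le L,\qquad \rho\psi^2T^{2\alpha}\to L,\qquad
\lambda\sim\frac{\psi^2}{h_0T},\qquad 2b^2\sim(1-\rho)\lambda\psi^2 .
\]
Thus $b\asymp\psi^2/\sqrt T$, $\ \bar w=O(T^{-1/2})$, and $\sum_jw_j^2\sim\lambda^2T(1-\rho)h_0/(4b^2)\to1/2$. This is (a). Part (b) follows from $h(x)\ge1-x^{2\alpha}$:
\[
\sum_jw_j\sigma_j^2\ge\frac\lambda{2b}\Big(|\sigma|^2-\frac{L}{T^{2\alpha}}\Big)
\ge\frac{\lambda|\sigma|^2}{2b}\Big(1-\frac L{\psi^2T^{2\alpha}}\Big)\sim\frac{b\,|\sigma|^2}{\psi^2}.
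\]
For (c), take $R=T-\sqrt T$ and $\tau_j^2=\psi^2h(j/R)/\sum_{i\ge1}h(i/R)$. Then $|\tau|=\psi$ and $\sum_j\tau_j^4\sim(1-\rho)\psi^4/(h_0T)\sim2b^2$. For large $T$,
\[
\sum_jj^{2\alpha}\tau_j^2=\rho\psi^2R^{2\alpha}\big(1+O(T^{-1})\big)\le L\,(1-T^{-1/2})^{2\alpha}\big(1+O(T^{-1})\big)\le L .
\]
Finally, $\sum_jw_j\tau_j^2$ is at least $(1-o(1))b$ by (b), and at most $(1+o(1))b$ by Cauchy--Schwarz.
\end{proof}

The next two proofs share some notation. Let $W=\operatorname{diag}(w_1,\dots,w_T)$. For $x\in\mathbb{R}^p$, define $y(x)\in\mathbb{R}^T$ by
\[
y_j(x)=\frac1{\sqrt m}\sum_{r=T+1}^px_rx_{r-j}=x^\top B_jx,\qquad
B_j=\frac1{2\sqrt m}\sum_{r=T+1}^p\big(e_re_{r-j}^\top+e_{r-j}e_r^\top\big),
\]
where $(e_r)$ is the standard basis. The matrices $B_j$ have disjoint supports, and
\begin{equation}\label{B}
\tr B_j=0,\qquad\|B_j\|_F^2=1/2,\qquad\|B_j\|\le m^{-1/2}.
\end{equation}
Recall that $\operatorname{Var}(\xi^\top B\xi)=2\|B\|_F^2$ for symmetric $B$ and standard Gaussian $\xi$. The vectors $Y_k=y(\xi_k)$ are therefore centered, with identity covariance. We have
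\[
S=\frac1N\sum_{k\ne l}y(X_k)^\top Wy(X_l),\qquad S^0=\frac1N\sum_{k\ne l}Y_k^\top WY_l .
\]

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Write $y(X_k)=\theta+Y_k+D_k$ with $\theta=\sqrt m\,(\sigma_1,\dots,\sigma_T)^\top$. Then $M_\Sigma=N\theta^\top W\theta$, and the pairs $(Y_k,D_k)$ are centered, independent and identically distributed.

We first bound $\delta=\E D_1^\top WD_1$. For $s,s'>0$ the number $\sqrt{ss'}$ lies between $s$ and $s'$, so $(\sqrt{ss'}-1)^2\le(s-1)^2+(s'-1)^2$. Applied entry by entry in an eigenbasis of $\Sigma$, this gives
\[
\|\Sigma^{1/2}B\Sigma^{1/2}-B\|_F^2\le2\,\|(\Sigma-I)B\|_F^2
\]
for every symmetric $B$. By \eqref{B} and $\|\Sigma-I\|_F^2\le2p|\sigma|^2$,
\[
\E D_{1,j}^2=2\,\|\Sigma^{1/2}B_j\Sigma^{1/2}-B_j\|_F^2\le\frac{8p}m\,|\sigma|^2 .
\]
Lemma \ref{lem:w}(a,b) gives $\sum_jw_j\le C\sqrt T$ and $|\sigma|^2\le C\sqrt T\sum_jw_j\sigma_j^2$. Hence
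\begin{equation}\label{delta}
\delta\le CT\sum_jw_j\sigma_j^2=\frac{CT}{Nm}\,M_\Sigma=o(1)\,M_\Sigma .
\end{equation}

Now expand the statistic:
\[
S-M_\Sigma-S^0=\frac{2(n-1)}N\sum_k\theta^\top W(Y_k+D_k)+\frac1N\sum_{k\ne l}D_k^\top W(2Y_l+D_l).
\]
Summands with different sets of indices are orthogonal, so
\[
\E(S-M_\Sigma-S^0)^2\le4(n-1)\,\E\{\theta^\top W(Y_2+D_2)\}^2+2\,\E\{D_1^\top W(2Y_2+D_2)\}^2 .
\]
For fixed $a\in\mathbb{R}^T$ we have $\E(a^\top WY_2)^2=|Wa|^2\le\bar w\,a^\top Wa$, and $\E(a^\top WD_2)^2\le\delta\,a^\top Wa$ by Cauchy--Schwarz. Use these bounds with $a=\theta$, and conditionally with $a=D_1$. As $n-1\le N$, we get
\[
\E(S-M_\Sigma-S^0)^2\le16\,(\bar w+\delta)(M_\Sigma+\delta).
\]
The claim follows from \eqref{delta} and $\bar w\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
For a standard Gaussian vector $\xi$ of any dimension and a symmetric matrix $B$ of trace zero,
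\begin{equation}\label{cf}
\big|\E e^{\ii\xi^\top B\xi}-e^{-\|B\|_F^2}\big|\le C\,\|B\|\,\|B\|_F^2 .
\end{equation}
Indeed, if $\mu_r$ are the eigenvalues of $B$, then $\xi^\top B\xi$ has the law of $\sum_r\mu_r(Z_r^2-1)$ with independent standard normal $Z_r$. Both $\E e^{\ii\mu_r(Z_r^2-1)}$ and $e^{-\mu_r^2}$ have modulus at most $1$ and equal $1-\mu_r^2+O(|\mu_r|^3)$. Their products over $r$ thus differ by at most $C\sum_r|\mu_r|^3$, which proves \eqref{cf}.

Let $g_1,\dots,g_n$ be independent $\mathcal{N}_T(0,I)$ vectors, independent of the $Y_k$. For $a\in\mathbb{R}^T$, apply \eqref{cf} to $B=\sum_ja_jB_j$. By \eqref{B}, $\|B\|_F^2=|a|^2/2$ and $\|B\|\le\sqrt{T/m}\,|a|$. Using $\min(x,x')\le x^{1/3}x'^{\,2/3}$, we find
\begin{equation}\label{swap}
\big|\E e^{\ii a^\top Y_k}-\E e^{\ii a^\top g_k}\big|
\le\min\big(2,\,C\sqrt{T/m}\,|a|^3\big)\le C\,(T/m)^{1/3}|a|^2 .
\end{equation}

Fix $s\in\mathbb{R}$, and replace $Y_k$ by $g_k$ in $sS^0$ for $k=1,\dots,n$ in turn. At step $k$ the expression is affine in $Y_k$, with coefficient vector
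\[
a_k=\frac{2s}N\,W\Big(\sum_{l<k}g_l+\sum_{l>k}Y_l\Big),\qquad \E|a_k|^2=\frac{4s^2}n\sum_jw_j^2 .
\]
Apply \eqref{swap} conditionally on the other $n-1$ vectors, and sum over $k$. With $S^g=N^{-1}\sum_{k\ne l}g_k^\top Wg_l$, this gives
\[
\big|\E e^{\ii sS^0}-\E e^{\ii sS^g}\big|\le Cs^2\,(T/m)^{1/3}\to0 .
\]
Finally, $S^g$ is a Gaussian quadratic form with matrix $N^{-1}(\mathbf{1}\mathbf{1}^\top-I_n)\otimes W$. This matrix has trace zero, operator norm $(n-1)\bar w/N\to0$, and squared Frobenius norm $\sum_jw_j^2\to1/2$. A second use of \eqref{cf} gives $\E e^{\ii sS^g}\to e^{-s^2/2}$.
\end{proof}

\subsection{Proofs for Section \ref{sec:exp}}\label{sec:suppE}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Condition \eqref{ass} holds, so only Lemma \ref{lem:w} has to be checked for \eqref{parE}. We have $\lambda\sim\psi^2/T$, $\ 2b^2=\lambda\psi^2$ and $\sum_{j\le T}(1-e^{2A(j-T)})^2=T+O(1)$, which give (a). Part (b) follows from
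\[
\sum_jw_j\sigma_j^2\ge\frac\lambda{2b}\big(|\sigma|^2-Le^{-2AT}\big)\qquad\text{and}\qquad e^{-2AT}=o(\psi^2).
\]
For (c), take $\tau_j^2=\psi^2/T_0$ for $j\le T_0$ and $\tau_j=0$ otherwise. Then $\sum_je^{2Aj}\tau_j^2=O(1/T_0)\to0$, $\ \sum_j\tau_j^4=\psi^4/T_0\sim2b^2$, and $\sum_jw_j\tau_j^2\sim\lambda\psi^2/(2b)=b$.
\end{proof}

To see that $T=T_0$ does not suffice, let $c=\min(L,1)/2$. Put $\sigma_{T_0}^2=c\psi^2$, $\ \sigma_j^2=(1-c)\psi^2/(T_0-1)$ for $1\le j<T_0$, and $\sigma_j=0$ for $j>T_0$. Then $\sum_{j\ge1}e^{2Aj}\sigma_j^2\le c+o(1)$ and $\sum_{j\ge1}|\sigma_j|\to0$, so $\Sigma\in G(\psi)$ for small $\psi$. With $T=T_0$ the weight $w_{T_0}$ vanishes, and $\sum_jw_j\sigma_j^2\sim(1-c)b$. Lemma \ref{lem:w}(a) still holds, and Proposition \ref{prop:shift} uses (b) only up to a constant factor, so \eqref{dich} applies to this matrix. When $npb\asymp1$, its type II error is $\Phi(Np(t-(1-c)b))+o(1)$. At $t=b/2$, for example, this exceeds the bound of Theorem \ref{th:sharp}.

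\end{document}
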